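# A short proof of the Gottschalk–Hedlund theorem for Hilbert bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Renault proved that a bounded continuous cocycle of a minimal locally compact groupoid, with values in a second countable Hilbert bundle over a compact metrizable space, is a continuous coboundary. We prove this in less than a page, from the definitions and the parallelogram law. The idea is to shrink an *open* invariant set by repeatedly taking midpoints. No compactness, metrizability or countability is needed.

## 1. Introduction

The notation is recalled in Section 2. Our subject is the following result.

**Renault's theorem** [9, Theorem 1.3]. *Let $G$ be a minimal locally compact groupoid with compact metrizable unit space $X$. Let $E$ be a second countable continuous $G$-Hilbert bundle, and let $c:G\to r^*E$ be a continuous cocycle. The following are equivalent:*

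1. *$c$ is a continuous coboundary;*
2. *$\|c\|$ is bounded on $G_x$ for some $x\in X$;*
3. *$\|c\|$ is bounded on $G$.*

The implication (3)⇒(2) is trivial. The implication (1)⇒(3) holds because a continuous section over a compact space is bounded. The content is (2)⇒(1).

### Previous work

Gottschalk and Hedlund [6] treated scalar cocycles over a minimal transformation. When $X$ is a point, the theorem is a case of the Bruhat–Tits fixed point lemma [3]. Anantharaman-Delaroche [1] proved a measurable version.

Coronel, Navas and Ponce [4] treated minimal semigroup actions on compact metric spaces, with a constant fibre that is a separable Hilbert space or a proper CAT(0) space. They note that their argument also applies to a constant separable uniformly convex fibre.

Renault adapted their argument to groupoids and bundles. His is the only proof of the full theorem that I know of. It has two stages.

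* He builds a weak topology on $E$, proves weak compactness of bounded cylinders, and shows that weakly closed convex hulls commute with pull-backs and preserve invariance. Zorn's lemma and uniform convexity then give a weakly continuous solution.
* He shows that this solution is continuous. This uses an approximation theorem for Hilbert C\*-modules, the Dixmier–Douady embedding theorem, Baire's theorem on pointwise limits, and an invariant modulus of continuity.

### What is new

We prove the following stronger form of (2)⇒(1).

**Theorem 1.** *Let $G$ be a minimal topological groupoid, $E$ a continuous $G$-Hilbert bundle, and $c:G\to r^*E$ a continuous cocycle. Suppose that*
$$M:=\sup_{\gamma\in G_{x_0}}\|c(\gamma)\|<\infty$$
*for some unit $x_0$. Then $c$ is a continuous coboundary.*

The proof, in Section 3, uses no weak topology, Zorn's lemma, Baire category or C\*-modules. It does not even use the existence of continuous sections through given points of $E$.

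The gain comes from working with open invariant sets, where [4] and [9] work with weakly compact ones. By minimality, an open invariant set that misses one fibre is empty, so a computation in the single fibre $E_{x_0}$ controls all fibres. Openness also gives continuity of the solution directly, so there is no second stage.

The operation of passing to midpoints of distant pairs is classical. It occurs in the original proof of the Bruhat–Tits lemma [3, §3.2] and in the finite trees of James [7] and Enflo [5]. The new point is that it preserves open invariant subsets of a bundle.

Section 4, which is not needed for Theorem 1, contains two complements. The first extends the theorem to Banach bundles. The second shows that the circumcentre of $c(G^x)$ is continuous in $x$, a point described as problematic in [9, §4].

## 2. Definitions

We use the conventions of [9]. A topological groupoid $G$ with unit space $X$ has continuous open range and source maps $r,s:G\to X$. We write $G_x=s^{-1}(x)$ and $G^x=r^{-1}(x)$. The groupoid is *minimal* if $\emptyset$ and $X$ are the only open invariant subsets of $X$.

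A *Hilbert bundle* is a continuous open surjection $\pi:E\to X$ whose fibres $E_x$ are real or complex Hilbert spaces, such that:

* the norm, fibrewise addition, and multiplication by each scalar are continuous;
* if $\|w_i\|\to0$ and $\pi(w_i)\to x$, then $w_i\to0_x$.

For $A\subset E$ we put $A_x=A\cap E_x$.

A *continuous $G$-Hilbert bundle* also carries a continuous action of $G$ by linear isometries $L(\gamma):E_{s(\gamma)}\to E_{r(\gamma)}$. A *continuous cocycle* is a continuous map $\gamma\mapsto c(\gamma)\in E_{r(\gamma)}$ with $c(\gamma\eta)=c(\gamma)+L(\gamma)c(\eta)$. It defines a continuous action by affine isometries,
$$\gamma u=L(\gamma)u+c(\gamma)\qquad(u\in E_{s(\gamma)}).$$
Invariance of subsets of $E$ always refers to this affine action.

The cocycle is a *continuous coboundary* if $c(\gamma)=f(r(\gamma))-L(\gamma)f(s(\gamma))$ for some continuous section $f:X\to E$. This equation says that $f$ is *equivariant*: $\gamma f(s(\gamma))=f(r(\gamma))$.

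We record two immediate consequences of the definitions.

**(a)** *If $p:Y\to X$ is an open map, then the projection from $\{(y,u)\in Y\times E:p(y)=\pi(u)\}$ to $E$ is open.*

Indeed, the trace of an open box $V\times U$ projects onto $U\cap\pi^{-1}(p(V))$.

**(b)** *If $W$ is a neighbourhood of $u_0\in E$, there are an open set $U\ni u_0$ and $\delta>0$ such that $u+w\in W$ whenever $u\in U$, $w\in E_{\pi(u)}$ and $\|w\|<\delta$. In particular, norm convergence in a fibre implies convergence in $E$.*

Otherwise there would be nets $u_i\to u_0$ and $w_i\in E_{\pi(u_i)}$ with $\|w_i\|\to0$ and $u_i+w_i\notin W$. But then $w_i\to0_{\pi(u_0)}$, so $u_i+w_i\to u_0$, a contradiction.

## 3. Proof of Theorem 1

Call $A\subset E$ *good* if it is nonempty, open and invariant. Then $\pi(A)$ is nonempty, open and invariant. So, by minimality, **a good set meets every fibre**.

**Step 1. There is a good set whose fibre over $x_0$ is bounded.** Take
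$$A^0=\{u\in E:\ \|\gamma u\|<1\text{ for some }\gamma\in G_{\pi(u)}\}.$$
This set contains the zero vectors and is a union of orbits. It is open by (a) with $p=s$. For $u\in A^0_{x_0}$ and $\gamma$ as in the definition, $\|u\|=\|\gamma u-c(\gamma)\|<1+M$.

**Step 2. Shrinking.** *Let $A$ be good with $A_{x_0}$ bounded, and let $\varepsilon>0$. There is a good set $B$ such that, for all $x\in X$,*
$$B_x\subset\operatorname{conv}A_x\qquad\text{and}\qquad\operatorname{diam}B_x\le2\varepsilon .$$

For $C\subset E$, let $DC$ be the set of midpoints of pairs in a common fibre of $C$ that are more than $2\varepsilon$ apart:
$$DC=\{u\in E:\ u+w\in C\text{ and }u-w\in C\text{ for some }w\in E_{\pi(u)}\text{ with }\|w\|>\varepsilon\}.$$
If $C$ is open, so is $DC$, by (a) with $p=\pi$. If $C$ is invariant, so is $DC$, because $\gamma(u\pm w)=\gamma u\pm L(\gamma)w$. By the parallelogram law
$$\|u\|^2=\tfrac12\|u+w\|^2+\tfrac12\|u-w\|^2-\|w\|^2,$$
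a bound $\|\cdot\|^2\le R$ on $C_{x_0}$ gives the bound $\|\cdot\|^2\le R-\varepsilon^2$ on $(DC)_{x_0}$.

Hence, for large $k$, the open invariant set $D^kA$ misses $E_{x_0}$, and is therefore empty. Let $B$ be the last nonempty set in the sequence $A,DA,D^2A,\dots$. Then $B$ is good, $B_x\subset\operatorname{conv}A_x$, and $DB=\emptyset$ says that every $B_x$ has diameter at most $2\varepsilon$.

**Step 3. The limit.** Starting from $A^0$, Step 2 gives good sets $A^1,A^2,\dots$ with
$$A^n_x\subset\operatorname{conv}A^{n-1}_x,\qquad\operatorname{diam}A^n_x\le1/n\qquad(x\in X,\ n\ge1).$$
For each $x$, the closed convex hulls of the sets $A^n_x$ are nonempty and decreasing, and their diameters are at most $1/n$. Since $E_x$ is complete, they have exactly one common point $f(x)$, and
$$\|f(x)-u\|\le1/n\qquad\text{for all }u\in A^n_x.\tag{1}$$

Each $\gamma$ is an affine isometry carrying $A^n_{s(\gamma)}$ onto $A^n_{r(\gamma)}$ for every $n$. So $f$ is equivariant.

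To see that $f$ is continuous, let $W$ be a neighbourhood of $f(x)$, and take $U\ni f(x)$ and $\delta$ as in (b). Choose points $u_n\in A^n_x$. They converge to $f(x)$ by (1), so $u_n\in U$ for some $n>1/\delta$. Then $\pi(A^n\cap U)$ is an open neighbourhood of $x$, and $f$ maps it into $W$ by (1) and (b). ∎

This completes the proof of Renault's theorem.

## 4. Complements

### 4.1. Banach bundles

Banach bundles with an isometric $G$-action are defined as in Section 2, with Banach spaces as fibres.

**Theorem 2.** *Theorem 1 holds for a continuous $G$-Banach bundle $E$, provided that the fibre $E_{x_0}$ has an equivalent uniformly convex norm.*

*Proof.* The inner product was used only in Step 2, to show that $(D^kA)_{x_0}$ is eventually empty. We reprove this.

Let $|\cdot|\ge\|\cdot\|$ be an equivalent uniformly convex norm on $E_{x_0}$, and let $R>\varepsilon$ bound it on $A_{x_0}$. Uniform convexity gives $\theta\in(0,1)$ such that
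$$|a|,|b|\le1,\quad|a-b|\ge2\varepsilon/R\quad\Longrightarrow\quad|(a+b)/2|\le\theta .$$
By rescaling and induction, $|\cdot|\le\theta^kR$ on $(D^kA)_{x_0}$. Once $\theta^kR\le\varepsilon$, the set $(D^{k+1}A)_{x_0}$ is empty. ∎

### 4.2. The circumcentre is continuous

The *circumcentre* and *circumradius* of a nonempty bounded subset of a Hilbert space are the centre and radius of the smallest closed ball containing it.

**Theorem 3.** *Under the hypotheses of Theorem 1, the sets $S_x=c(G^x)$ are bounded and all have the same circumradius. Their circumcentres $z(x)$ form a continuous equivariant section.*

The proof is independent of Section 3. It uses the known description of the squared circumradius as a maximal variance (see [2, 8] for finite dimensions), which we rederive.

*Proof.* The cocycle identity gives $\gamma S_{s(\gamma)}=S_{r(\gamma)}$ and $\|c(\gamma^{-1})\|=\|c(\gamma)\|$. In particular $\|\cdot\|\le M$ on $S_{x_0}$.

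Let $P_x$ be the set of finitely supported probability measures on $S_x$. For $\mu\in P_x$, let $m(\mu)$ be its mean and $V(\mu)=\int\|a-m(\mu)\|^2\,d\mu(a)$ its variance. Expanding squares gives, for $0\le t\le1$,
$$V((1-t)\mu+t\nu)=(1-t)V(\mu)+tV(\nu)+t(1-t)\|m(\mu)-m(\nu)\|^2.\tag{2}$$

For open $U\subset E$ and real $\tau$, put
$$O(U,\tau)=\{x\in X:\ m(\mu)\in U\text{ and }V(\mu)>\tau\text{ for some }\mu\in P_x\}.$$
This set is open. Indeed, write $\mu=\sum_{i=1}^k t_i\delta_{c(\gamma_i)}$ and keep the weights fixed. By continuity, both conditions persist when the $\gamma_i$ move in suitable open neighbourhoods $N_i$ while keeping a common range. So $O(U,\tau)$ contains the open set $\bigcap_i r(N_i)$.

Put $v(x)=\sup_{\mu\in P_x}V(\mu)$. Each set $\{v>\tau\}=O(E,\tau)$ is open and invariant. By minimality $v$ is constant, and $v=v(x_0)\le M^2$.

Fix $x$ and choose $\mu_n\in P_x$ with $V(\mu_n)\to v$. Taking $t=\frac12$ in (2) gives
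$$\|m(\mu)-m(\nu)\|^2\le2(v-V(\mu))+2(v-V(\nu)).$$
Hence $m(\mu_n)$ converges to a point $z(x)\in E_x$, and
$$\|m(\mu)-z(x)\|^2\le2(v-V(\mu))\qquad(\mu\in P_x).\tag{3}$$

We check that $z(x)$ is the circumcentre. Apply (2) to $\mu_n$ and the point mass at $a\in S_x$, and let $n\to\infty$. This gives $(1-t)\|a-z(x)\|^2\le v$ for $0<t<1$, so $\|a-z(x)\|\le\sqrt v$. Conversely, if $S_x$ lies in a closed ball with centre $b$ and radius $\rho$, then
$$V(\mu_n)+\|m(\mu_n)-b\|^2=\int\|a-b\|^2\,d\mu_n(a)\le\rho^2,$$
so $v+\|z(x)-b\|^2\le\rho^2$. Thus $S_x$ has circumradius $\sqrt v$ and unique circumcentre $z(x)$. Since $\gamma S_{s(\gamma)}=S_{r(\gamma)}$, the section $z$ is equivariant.

Finally, let $W$ be a neighbourhood of $z(x)$, and take $U\ni z(x)$ and $\delta$ as in (b). The open set $O(U,v-\delta^2/2)$ contains $x$, as $\mu_n$ shows for large $n$. By (3) and (b), $z$ maps it into $W$. ∎
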